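\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\ul}{\underline u}
\newcommand{\ub}{\bar u}

\begin{document}
\title{Screening, Persuasion, and Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What can a seller of information achieve when she neither knows her buyer nor can commit to future terms? We study an agent with a privately known search cost who samples goods sequentially and buys information about each one through spot mechanisms. If costs are not too dispersed, or if brokers can refund the cost of one search, a monopolist attains her full-commitment profit. She does so with pass-fail tests that reveal to her only an upper bound on the agent's cost. When quality has an increasing hazard rate, the cost threshold that governs the complete-information game governs this one too. If all possible costs lie above it, \emph{every} perfect Bayesian equilibrium under monopoly yields the commitment outcome. If all lie below it, a folk theorem holds for any number of brokers. Above the threshold, both known welfare comparisons fail: competition can strictly raise total surplus, and it can strictly harm the agent.
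\end{abstract}

\section{Introduction}

Employers buy tests of job candidates, and car buyers buy vehicle histories, one search at a time. The broker who supplies these reports seldom knows how pressed her customer is. A firm that loses money each day a position stays open wants a lenient screen, while a firm that can wait wants a strict one. The broker would like to offer both and price them to separate the two firms. But she meets the same customer again after each rejected candidate, and she cannot promise to ignore what she has learned about him.

The theory of persuaded search has assumed that she has nothing to learn. \citet{mmp} show that, when the agent's preferences are known, a monopolist restricted to spot contracts earns her commitment profit in stationary equilibrium. \citet{mph}, henceforth MPH, allow history-dependent play and several brokers. They find a threshold $k^*$ for the search cost. Below it, a folk theorem holds. Above it, a monopolist induces efficient search and extracts the whole surplus, so competition can only lower total surplus and can only help the agent. MPH point out that hidden heterogeneity could alter this comparison, and they leave it aside.

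We make the search cost private. It may take any finite number of values, with any prior. In each period a broker may offer any finite mechanism, and she cannot commit beyond that period. One expects this lack of commitment to be costly, because of the ratchet effect. We show that it is not.

Our first result is that a monopolist attains the outcome she would choose with full commitment. In that outcome each type searches as if he had full information and his cost were his virtual cost. The result needs either a bound on the dispersion of costs or the ability to refund the cost of one further search.

An example shows how it works. Quality is uniform on $[0,1]$, and the cost is $0.125$ or $0.185$ with equal probability. The efficient acceptance thresholds are $0.5$ and about $0.39$. With commitment, the broker sells a strict test with threshold $0.5$ and a lenient test with threshold $0.3$, distorted to reduce the low-cost type's rent. If she sees which test is bought, she will want to raise $0.3$ to $0.39$ in the next period. Concealing the choice does not solve the problem. The strict test fails more often, so a returning customer has the low cost with probability $5/8$, and she will want to cut $0.3$ to about $0.245$.

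These two temptations can be made to cancel. Conceal the choice, and attach a label to each failure. Failures of the lenient test receive label 2. Failures of the strict test receive label 2 with probability $3/5$ and label 1 otherwise. After label 2 the broker's belief equals her prior. After label 1 she knows that the cost is low, and $0.5$ is again the right threshold. In general, the labels turn every posterior into a truncation of the prior. Truncation leaves virtual costs unchanged, so she never wishes to revise her plan.

Our second and main result concerns all equilibria. Suppose quality has an increasing hazard rate. If every possible cost exceeds $k^*$, then every perfect Bayesian equilibrium under monopoly yields the commitment outcome. We impose no stationarity and no refinement of off-path beliefs, and we do not let the broker select the agent's response. If no possible cost exceeds $k^*$, a folk theorem holds for any number of brokers. The threshold is thus exactly the one in MPH, whatever the prior.

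Uniqueness is harder to establish than under complete information. The broker must pay information rents in advance, so she subsidizes strict tests at the margin. If the agent expects generous treatment later, high-cost types collect a subsidy that was not meant for them. A poor continuation equilibrium therefore hurts the broker twice, through lower future profit and through worse sorting today. We show that the two losses together are still smaller than the future loss that causes them.

Our third result returns to market structure. Above $k^*$ the unique monopoly outcome is now inefficient and leaves rents to low-cost types. Competition can then strictly raise total surplus, and it can strictly lower the agent's payoff. Neither is possible when the cost is known.

\subsection{Related Literature}

The closest papers are \citet{mmp} and MPH. Both build on \citet{mcc} and have no private types. From them we take the environment and the use of pass-fail signals to prolong search. Our folk theorem and our no-trade equilibrium adapt MPH's rewards and punishments. \citet{bbs} screen a privately informed buyer of information in a static setting. Our commitment benchmark is a standard screening problem, which we solve by the method of \citet{mr} and \citet{mye}.

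The idea that truncating the type distribution preserves the optimal policy is due to \citet{tir}. He shows that the commitment optimum can be time consistent when only the most motivated agents remain in a relationship. \citet{bp} obtain a related result, with uniqueness, for a durable-good seller whose buyers have outside options. Following them and \citet{dia}, we repeatedly examine the least motivated type who stays. In those papers the seller prices the relevant decision directly, and truncation arises by itself. A pure seller of information cannot price the decision to keep searching. She must withhold information to induce that decision, the agent can skip a purchase and return, and survival alone does not truncate the prior. The truncation has to be designed.

The ratchet effect is studied by \citet{fgt}, \citet{lt} and \citet{gm}. We follow \citet{bs} and \citet{ds} in letting a mechanism determine how much its designer learns. Here that freedom removes the cost of limited commitment entirely, with an infinite horizon and any finite set of types. Finally, bounding the worst equilibrium shortfall in terms of itself is a standard device in bargaining \citep{ss}. \citet{whi} applies it across all beliefs in a multi-good Coasian problem.

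\section{Model}

\subsection{Search environment}

A risk-neutral agent (he) wants one good. In each period he pays a search cost and draws a good, without recall. Qualities $\theta\in[0,1]$ are independent draws from an absolutely continuous distribution $F$ with full support and mean $m$. His cost is constant over time and privately known. It takes one of the values $0<k_1<\dots<k_J<m$, according to a full-support prior $\mu^0$. We call the agent with cost $k_j$ type $j$. Define
\[
c(x)=\int_x^1(1-F(\theta))\,d\theta,\qquad I(x)=\int_0^xF(\theta)\,d\theta=\int_0^x(x-\theta)\,dF(\theta),
\]
so that $c(x)=m-x+I(x)$. Without information, an agent with cost $k$ takes the first good and earns $\ul_k=m-k$. With free and full information, his payoff and his acceptance threshold both equal the solution $\ub_k$ of $c(\ub_k)=k$ \citep{mcc}. Thus $\ub_k-\ul_k=I(\ub_k)$. We abbreviate $\ul_{k_j}$ and $\ub_{k_j}$ to $\ul_j$ and $\ub_j$, and we put $\bar q=F(\ub_1)$.

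\subsection{Information}

Nobody observes quality directly. There are $n\ge1$ risk-neutral brokers (each ``she''), who produce information at no cost. A \emph{spot mechanism} has a finite set of inputs $a$, a finite set of outputs $y$, and measurable probabilities $\gamma(y\mid a,\theta)$. For each output it specifies a payment to the broker, which is nonnegative, and a rebate in $[0,B]$, which the broker pays if the agent goes on searching. The cap $B\ge0$ is a parameter. When $B=0$, brokers sell information and nothing else. A priced signal is then a mechanism with a single input.

\subsection{Timing}

In each period, after the good is drawn, the brokers simultaneously and publicly offer spot mechanisms. The agent publicly selects one of them or refuses them all. If he selects one, he privately submits an input, the output is publicly realized, and he makes the associated payment. He then either takes the good, which ends the game, or continues. His payoff is the quality of the good he takes, less search costs and net payments. A broker's payoff is her net receipts. There is no discounting.

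\subsection{Discussion of modeling assumptions}

Private inputs and public outputs are as in \citet{ds}. One may think of a testing platform on which the customer sets his own standard and the broker sees only what the platform reports. Finiteness avoids measure-theoretic issues. Our uniqueness proof uses only deviations to finite mechanisms and an upper bound that applies to all mechanisms. We maintain one condition throughout.

\begin{assumption}\label{as}
$\E[\theta\mid\theta\le\ub_1]<m-k_J+B$.
\end{assumption}

It says that even the highest-cost type would discard a good that failed the strictest efficient test. It holds for \emph{every} distribution of costs if $B\ge k_J$, that is, if the broker can refund one search. If $B=0$, it bounds the dispersion of costs. For uniform $F$ it then reads $k_J<\sqrt{k_1/2}$. It always holds when $J=1$.

\subsection{Histories, strategies, payoffs, and equilibrium}

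A public history $h$ lists past offers, selections and outputs. At each $h$, a broker randomizes over finitely many mechanisms. The agent's behavior depends on his type, the public history, and what he has seen and submitted in the current period. Brokers share a belief $\mu^h$ about his type.

An \emph{equilibrium} is a perfect Bayesian equilibrium. Every broker and every type is sequentially rational at every history, including types who currently have probability zero. Offers do not move beliefs. The next belief follows Bayes' rule whenever the agent's observed behavior has positive probability, and it is otherwise unrestricted. We require expected duration and expected payments to be finite for every type after every history, and we evaluate deviations by the upper limit of expected finite-horizon payoffs. These conventions matter only when rebates can exceed search costs.

\section{Main Results}\label{sec:main}

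An \emph{outcome} lists, for each type $j$, the expected number $\ell_j<\infty$ of goods he rejects, the expected quality $Q_j$ of the good he takes, and his expected net payment $P_j$. His payoff is $U_j=Q_j-k_j(1+\ell_j)-P_j$. An outcome is \emph{implementable} if each pair $(\ell_j,Q_j)$ is generated by some information and stopping rule and
\begin{equation}\label{ic}
U_j\ge\ul_j,\qquad U_j\ge U_i+(k_i-k_j)(1+\ell_i)\qquad\text{for all }i,j.
\end{equation}
Each type can refuse to trade and can imitate any other type. Every equilibrium outcome is therefore implementable, and so is the outcome of any long-term contract.

The \emph{commitment outcome} is the implementable outcome that maximizes $\sum_j\mu^0_jP_j$. Section~\ref{sec:feas} shows that it is unique. Type $j$ takes the first good whose quality reaches a threshold $x_j^*$, where $x_1^*=\ub_1$ and $x_j^*<\ub_j$ for $j\ge2$. Define the virtual costs by $\phi_1=k_1$ and
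\[
\phi_j=k_j+(k_j-k_{j-1})\frac{\mu^0_1+\dots+\mu^0_{j-1}}{\mu^0_j}.
\]
If they are nondecreasing, then $x_j^*=\ub_{\phi_j}$ when $\phi_j<m$, and $x_j^*=0$ otherwise. Our results do not require this regularity.

\begin{theorem}\label{t1}
Let $n=1$. There is an equilibrium that yields the commitment outcome. On its path, the broker's belief is always the prior conditioned on an event $\{k\le k_s\}$, and her offer depends on the history only through $s$.
\end{theorem}

To describe the other equilibria, let $k^*$ be the unique solution in $(0,m)$ of
\[
D(k)=k,\qquad\text{where }D(k)=I(\ub_k)-I(\ul_k).
\]
This is the threshold of MPH.\footnote{Their criterion function is $\Phi(k)=I(\ul_k)-\max\{I(\ub_k)-k,0\}$ in our notation. It is positive exactly when $D(k)<k$.} For uniform $F$, $k^*=3/2-\sqrt2\approx0.086$.

\begin{theorem}\label{t2}\leavevmode
\begin{enumerate}
\item[(i)] Suppose $k_J\le k^*$. For every $n\ge1$, every implementable outcome with $P_j\ge0$ for all $j$ arises in equilibrium, with any division of the profit among the brokers. If $B=0$, no other outcome does.
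\item[(ii)] Suppose $k_1>k^*$ and $\bar q<3/4$. If $n=1$, every equilibrium yields the commitment outcome.
\end{enumerate}
If $F$ has an increasing hazard rate, then $k_1>k^*$ implies $\bar q<3/4$.
\end{theorem}

An increasing hazard rate means that $-\ln(1-F)$ is convex, which holds for every log-concave density. For other distributions, $\bar q<3/4$ says that efficient search lasts fewer than four periods on average. The proof does not use this condition when $J=1$, so it also recovers MPH's uniqueness result for every $F$.

\begin{theorem}\label{t3}
Let $J\ge2$ and $n\ge2$, and suppose $k_1>k^*$ and $\bar q<3/4$.
\begin{enumerate}
\item[(i)] Some equilibrium with $n$ brokers generates strictly more total surplus than every monopoly equilibrium.
\item[(ii)] There is $k^{**}>k^*$, depending only on $F$, with the following property. If $k_J\le k^{**}$ and $x_2^*>0$, some equilibrium with $n$ brokers gives every type weakly less, and type 1 strictly less, than every monopoly equilibrium.
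\end{enumerate}
\end{theorem}

\subsection{Policy implication: market structure and privacy}

With a known cost above $k^*$, a regulator who cares about total surplus weakly prefers monopoly, and one who cares about the agent weakly prefers competition. This holds however equilibria are selected. Theorem~\ref{t3} shows that neither conclusion survives private information. For costs just above $k^*$, the monopoly outcome lies between the best and the worst competitive outcomes on both criteria.

The results also bear on privacy. A monopolist who is free to observe the agent's choices will choose not to identify him.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{t2}(ii), the monopolist assigns positive probability to type 1 at every history on the path of every equilibrium.
\end{corollary}

In particular, no equilibrium has a returning customer reveal that his cost exceeds $k_1$. This concealment protects the broker's profit by preserving the distortion of high-cost types. A broker's voluntary adoption of privacy is therefore not evidence that privacy serves efficiency.

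Section~\ref{sec:tools} develops our tools, and Section~\ref{sec:proof} derives the theorems from five propositions. The remaining proofs are in the Appendix.

\section{Constructing Equilibria}\label{sec:tools}

\subsection{Single-agent search problem}

An agent who uses the threshold $x$ rejects $F(x)/(1-F(x))$ goods on average. For $\ell\ge0$, let $x(\ell)$ be the threshold at which this number equals $\ell$, and let $g(\ell)=\E[\theta\mid\theta\ge x(\ell)]-m$.

\begin{lemma}\label{lem:g}
The function $g$ is strictly concave and continuously differentiable, with
\[
g'(\ell)=c(x(\ell)),\qquad g(\ell)-\ell\,c(x(\ell))=I(x(\ell)).
\]
Any search that rejects $\ell$ goods on average has expected quality at most $m+g(\ell)$. Equality holds if and only if the agent almost surely takes the first good with $\theta\ge x(\ell)$.
\end{lemma}

\begin{lemma}\label{lem:k}
The function $\chi(x)=I(x)-I(x-I(x))$ is nondecreasing, and $D(k)=\chi(\ub_k)$. The threshold $k^*$ is well defined, and $D(k)<k$ if and only if $k>k^*$. If $F$ has an increasing hazard rate and $k>k^*$, then $F(\ub_k)<3/4$.
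\end{lemma}

\subsection{Feasible payoffs}\label{sec:feas}

We need the commitment problem for every belief. For $\lambda\in\mathbb R^J_+$, write $\Lambda_s=\sum_{j\le s}\lambda_j$ and $|\lambda|=\Lambda_J$. The \emph{top type} of $\lambda\ne0$ is the largest $j$ with $\lambda_j>0$. For any vector $v$, let $v|_s$ be $v$ with its coordinates above $s$ set to zero.

A \emph{plan} is a vector $\ell_1\ge\dots\ge\ell_J\ge0$. Its thresholds are $x_j=x(\ell_j)$, and we put $\ell_{J+1}=x_{J+1}=0$. An index $s$ is a \emph{step} of the plan if $\ell_s>\ell_{s+1}$. Define the rents $R_j(\ell)=\sum_{i>j}(k_i-k_{i-1})\ell_i$ and the profit
\begin{equation}\label{pi}
\Pi(\lambda,\ell)=\sum_j\lambda_j\big[g(\ell_j)-k_j\ell_j-R_j(\ell)\big]
=\sum_j\lambda_jg(\ell_j)-\sum_s\Lambda_sk_s(\ell_s-\ell_{s+1}).
\end{equation}
The second form follows by summation by parts. Let $V^*(\lambda)$ be the supremum of $\Pi(\lambda,\cdot)$ over plans. It is homogeneous of degree one. A plan that attains it is \emph{optimal} for $\lambda$.

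\begin{lemma}\label{lem:bound}
In any implementable outcome, $\ell$ is a plan. If $\lambda$ has top type $\tau$, then
\[
\sum_j\lambda_jP_j\le\Pi(\lambda,\ell|_\tau)-|\lambda|(U_\tau-\ul_\tau)\le V^*(\lambda)-|\lambda|(U_\tau-\ul_\tau).
\]
\end{lemma}

Let $\mathcal X$ be the set of plans with $x_1=\ub_1$ and $x_j\le\ub_j$ for all $j$. It is compact and convex.

\begin{lemma}\label{lem:opt}
Every $\lambda$ has an optimal plan in $\mathcal X$. Moreover:
\begin{enumerate}
\item[(i)] A plan is optimal for $\lambda$ if and only if
\begin{equation}\label{kkt}
\sum_{j\le s}\lambda_jc(x_j)\le\Lambda_sk_s\quad\text{for all }s,\text{ with equality at every step.}
\end{equation}
\item[(ii)] If $\ell$ is optimal for $\lambda$ and $s$ is a step, then $\ell|_s$ is optimal for $\lambda|_s$. No step exceeds the top type of $\lambda$.
\item[(iii)] If $\ell$ is optimal for $\lambda$, then
\begin{equation}\label{layer}
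V^*(\lambda)=\sum_j\lambda_jI(x_j)=\sum_s\int_{x_{s+1}}^{x_s}\big[\Lambda_s(\ul_s-\theta)+V^*(\lambda|_s)\big]dF(\theta).
\end{equation}
\item[(iv)] Every plan in $\mathcal X$ is optimal for some belief.
\item[(v)] If $\lambda$ has full support, its optimal plan is unique and has $x_j<\ub_j$ for $j\ge2$.
\end{enumerate}
\end{lemma}

Let $\ell^*$ be the optimal plan for $\mu^0$, with thresholds $x^*$. Consider the outcome with $\ell=\ell^*$, $Q_j=m+g(\ell_j^*)$ and $U_j=\ul_j+R_j(\ell^*)$. It satisfies \eqref{ic} because $\ell^*$ is nonincreasing, and it earns $V^*(\mu^0)$. Any implementable outcome that earns as much must make every inequality in the proof of Lemma~\ref{lem:bound} tight, and so coincides with it. This is the commitment outcome. The formula in terms of virtual costs follows from \eqref{kkt}, since $\sum_{j\le s}\mu^0_j\phi_j=k_s\sum_{j\le s}\mu^0_j$.

\subsection{Ladders}\label{sec:ladder}

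The monopolist needs only one kind of mechanism. A \emph{ladder} is specified by thresholds $\ub_1\ge x_1\ge\dots\ge x_S\ge x_{S+1}=0$ and numbers $\zeta_1,\dots,\zeta_S$. \emph{Rung} $s$ is the interval $(x_{s+1},x_s]$. It has probability $\omega_s=F(x_s)-F(x_{s+1})$ and price $\int_{x_{s+1}}^{x_s}(\zeta_s-\theta)\,dF$, which may be negative. Let $p_a$ be the total price of the rungs $s\ge a$. The agent submits an input $a\in\{1,\dots,S\}$.
\begin{itemize}
\item If $\theta\ge x_a$, the output is $(\text{pass},a)$. He pays $(p_a+BF(x_a))/(1-F(x_a))$, and there is no rebate.
\item If $\theta<x_a$, the output is $(\text{fail},s)$. The label $s\ge a$ is drawn independently of $\theta$, with probability $\omega_s/F(x_a)$. He pays nothing, and the rebate is $B$.
\end{itemize}
This is a valid mechanism if $p_a+BF(x_a)\ge0$ for all $a$. By Assumption~\ref{as}, that holds if every $\zeta_s$ is at least $\ul_J-\epsilon$ and $\epsilon\ge0$ is small.

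We say that input $a$ \emph{buys} the rungs $s\ge a$. The key feature of a ladder is that $(\text{fail},s)$ has the same probability $\omega_s$ under every input that buys rung $s$. The broker thus learns only that rung $s$ was bought. The agent learns only that $\theta<x_a$.

The agent \emph{obeys} if he stops after a pass and continues after a failure. His expected net payment is then $p_a$. If $U_j(s)$ is type $j$'s continuation payoff after $(\text{fail},s)$, submitting $a$ and obeying gives him
\begin{equation}\label{obey}
-k_j+\int_{x_a}^1\theta\,dF+\sum_{s\ge a}\omega_sU_j(s)-p_a=\ul_j+\sum_{s\ge a}\omega_s\big[U_j(s)-\zeta_s\big].
\end{equation}
Since $U_j(s)\ge\ul_j$ in any equilibrium, Assumption~\ref{as} makes it strictly optimal to continue after a failure, for every type and every input.

\section{Proof of main results}\label{sec:proof}

Let $n=1$ and fix an equilibrium. Write $V(h)$ and $U_j(h)$ for the continuation payoffs at history $h$. The \emph{loss} at $h$ is $V^*(\mu^h)-V(h)$. The \emph{top rent} at $h$ is $U_\tau(h)-\ul_\tau$, where $\tau$ is the top type of $\mu^h$. The continuation outcome is implementable, so Lemma~\ref{lem:bound} gives
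\begin{equation}\label{rent}
0\le\text{top rent at }h\le\text{loss at }h.
\end{equation}

\begin{proposition}\label{p1}
Let $n=1$. There is an equilibrium with zero loss at every history. On its path, the belief is proportional to $\mu^0|_s$ for some $s$, and the broker offers the ladder with thresholds $x^*|_s$ and $\zeta_i=\ul_i$.
\end{proposition}

Under this ladder, type $j$ buys exactly the rungs $s\ge j$, so labels truncate the prior. After label $s$, type $s$ is held to his autarky payoff, which is why rung $s$ is priced at his myopic willingness to pay. Lower-cost types strictly want that rung and higher-cost types strictly do not.

Uniqueness takes two steps. The first removes the agent's threat to refuse an offer and wait for better terms. This is where $k^*$ enters.

\begin{proposition}\label{p2}
Let $n=1$ and $k_1>k^*$. In any equilibrium, the supremum of the top rent over all histories is less than $k_1$.
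\end{proposition}

The broker can always give up on future profit and screen for one period only. For any belief this costs her at most $D(k_1)$. If top rents were as large as $\rho\ge k_1$, she could stop the agent from waiting by giving away a free test, at a further cost of $\rho-k_1$. Her loss would then be less than $\rho$, contradicting \eqref{rent}.

\begin{proposition}\label{p3}
Let $n=1$, $k_1>k^*$ and $\bar q<3/4$. In any equilibrium, the loss is zero at every history.
\end{proposition}

Suppose the worst loss is $L$, and let the broker offer her optimal ladder at a small discount. Search continues with probability at most $\bar q$, so future losses cost her at most $\bar qL$. In addition, rents of up to $L$ may induce types to buy rungs meant for others. We show that this costs at most $(1-\sqrt{1-\bar q})^2L$. The two coefficients sum to $2-2\sqrt{1-\bar q}$, which is less than one exactly when $\bar q<3/4$.

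The last two propositions use strategies that do not depend on beliefs. In the \emph{free outcome}, each type searches efficiently and pays nothing, so $U_j=\ub_j$. In the \emph{autarky outcome}, each type takes the first good and pays nothing.

\begin{proposition}\label{p4}
Let $n\ge1$ and $k_J\le k^*$. Every implementable outcome with nonnegative $P_j$ arises in equilibrium, with any division of the profit.
\end{proposition}

\begin{proposition}\label{p5}
Let $n\ge2$. The free outcome always arises in equilibrium. There is $k^{**}>k^*$, depending only on $F$, such that the autarky outcome also arises in equilibrium if $k^*<k_1$ and $k_J\le k^{**}$.
\end{proposition}

We can now derive the main results. Zero loss at the initial history forces the commitment outcome. Theorem~\ref{t1} therefore follows from Proposition~\ref{p1}, and Theorem~\ref{t2}(ii) from Proposition~\ref{p3}. Theorem~\ref{t2}(i) follows from Proposition~\ref{p4}, since net payments are nonnegative when $B=0$. The claim about hazard rates is in Lemma~\ref{lem:k}.

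For Theorem~\ref{t3}, the monopoly outcome has $x_2^*<\ub_2$, so it generates strictly less surplus than the free outcome. It gives type $j$ the rent $R_j(\ell^*)\ge0$, and $R_1(\ell^*)>0$ if $x_2^*>0$. The autarky outcome gives no rents. Proposition~\ref{p5} completes the argument.

For Corollary~\ref{cor}, let $h$ be on path, let $i$ be the lowest type in the support of $\mu^h$, and let $\tau$ be its top type. The loss at $h$ is zero, so by Lemma~\ref{lem:bound} the continuation plan, truncated at $\tau$, is optimal for $\mu^h$. Type $i$ reaches $h$ with positive probability and almost surely follows the threshold $x_i^*$, so this is his threshold in that plan. Condition \eqref{kkt} at $s=i$ gives $x_i^*\ge\ub_i$. Lemma~\ref{lem:opt}(v) then forces $i=1$.

\section{Conclusion}

A broker who sells information to a privately informed searcher has no need for long-term contracts. Learning the agent's type would tempt her to distort less, and selection through continued search would tempt her to distort more. A mechanism that reveals only an upper bound on his cost balances the two. At high search costs the resulting outcome is the only equilibrium outcome under monopoly. It is inefficient and it leaves rents to the agent, so the case for or against breaking up a broker differs from the one under complete information.

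Several cases remain open. When costs straddle $k^*$, or when $k_1>k^*$ but $\bar q\ge3/4$, Theorem~\ref{t1} applies but we have not described the other equilibria. We do not know the monopolist's best equilibrium when Assumption~\ref{as} fails. In that case the advance payment of rents may attract high-cost types who collect it and stop searching. Finally, at high costs we have constructed the competitive equilibria needed for Theorem~\ref{t3}, but not the whole competitive payoff set.

\appendix
\section{Proofs from Section~\ref{sec:proof}}

\begin{proof}[Proof of Proposition~\ref{p1}]
A \emph{state} is a pair $(\mu,\ell)$, where $\mu$ is a belief and $\ell\in\mathcal X$ is optimal for $\mu$. We attach a state to each public history, starting from $(\mu^0,\ell^*)$. Type $j$'s value in a state will be $\ul_j+R_j(\ell)$, and the broker's will be $V^*(\mu)$.

\medskip\noindent\textbf{Step 1: Prescribed play.}
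In state $(\mu,\ell)$ the broker offers the ladder with the thresholds of $\ell$ and $\zeta_s=\ul_s$. Type $j$ submits $j$. He obeys after any input, and he stops after a refusal.

Only steps occur as labels. After $(\text{fail},s)$ the next plan is $\ell|_s\in\mathcal X$. If $\mu|_s\ne0$, Bayes' rule makes the next belief proportional to $\mu|_s$, and the pair is a state by Lemma~\ref{lem:opt}(ii). If $\mu|_s=0$, choose a belief using Lemma~\ref{lem:opt}(iv). Continuing after a pass or a refusal has probability zero. It leads to the belief concentrated on type 1 and the plan $\ell|_1$, where type $j$'s value is $\ul_j$.

Given these values, stopping after a pass or a refusal is optimal, because the posterior mean is at least $m>\ul_j$. Continuing after a failure is optimal by Assumption~\ref{as}. The bracket in \eqref{obey} equals $k_s-k_j+R_j(\ell|_s)$. It is nonnegative for $s\ge j$. It is negative for $s<j$, where $R_j(\ell|_s)=0$. So input $j$ is optimal. Since $(1+\ell_i)F(x_i)=\ell_i$, it yields the rent
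\[
\sum_{s\ge j}\omega_s\sum_{j<i\le s}(k_i-k_{i-1})(1+\ell_i)=\sum_{i>j}(k_i-k_{i-1})(1+\ell_i)F(x_i)=R_j(\ell),
\]
which is at least the zero rent from refusing.

The proposed values are bounded and satisfy this recursion, and search continues with probability at most $\bar q<1$ in each period. They are therefore the agent's actual payoffs. Type $j$ receives only labels $s\ge j$, so he uses the threshold $x_j$ forever. His total net payment is thus $g(\ell_j)-k_j\ell_j-R_j(\ell)$, and the broker earns $\Pi(\mu,\ell)=V^*(\mu)$.

\medskip\noindent\textbf{Step 2: Other offers.}
Suppose the broker offers any other mechanism in state $(\mu,\ell)$. Treat refusal as an extra input with its own output. A pure response consists of an input and a set of outputs after which to continue, so there are finitely many.

Let $\alpha=(\alpha_j)$ be a profile of mixed responses. Let $\lambda^y_j(\alpha)$ be $\mu_j$ times the probability that type $j$ obtains output $y$ and continues. Let $(\ell^y)$ assign a plan in $\mathcal X$ to each output. Map $(\alpha,(\ell^y))$ to the set of pairs in which each type best responds to the continuation values $\ul_j+R_j(\ell^y)$, and the plan for each $y$ maximizes $\Pi(\lambda^y(\alpha),\cdot)$ on $\mathcal X$. The function $\Pi$ is continuous, and it is concave in the plan. The correspondence therefore has a closed graph and nonempty convex values, and Kakutani's theorem gives a fixed point.

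Let the agent respond as in the fixed point, with optimal stopping decisions at nodes that his response does not reach. After $y$, the next plan is $\ell^y$. The next belief is proportional to $\lambda^y$ if $\lambda^y\neq0$, and it is chosen by Lemma~\ref{lem:opt}(iv) otherwise. In both cases we obtain a state, and Bayes' rule holds where it applies.

\medskip\noindent\textbf{Step 3: Sequential rationality.}
After any offer, the agent's prescribed behavior maximizes his current payoff plus his continuation value. Continuation values are nonnegative. By iteration, no strategy gives him more than his prescribed payoff over any finite horizon. His strategy is thus optimal at every history.

It follows that the outcome of any offer, followed by prescribed play, is implementable. By Lemma~\ref{lem:bound}, the broker's current net receipts plus her expected continuation value are at most $V^*(\mu)$. Since $V^*\ge0$, iteration shows that no strategy gives her more than $V^*(\mu)$ over any finite horizon.
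\end{proof}

The next two proofs fix an equilibrium and consider a broker who offers a ladder at $h$ and then follows her equilibrium strategy. This deviation earns at most $V(h)$. She can also offer a free uninformative mechanism forever, so $V\ge0$ at every history. By \eqref{layer}, every loss is then at most $I(\ub_1)$. Let $\rho\le I(\ub_1)$ be the supremum of the top rent. Statements about the agent's behavior refer to types in the support of $\mu=\mu^h$, and $\Lambda_s=\sum_{j\le s}\mu_j$. We use the following consequence of Bayes' rule.

\begin{quote}
$(*)$ If the agent continues with positive probability after some output, or after refusing, then some type $i$ who does so has a continuation payoff of at most $\ul_i+\rho$.
\end{quote}
Indeed, take $i$ to be the top type of the next belief.

\begin{proof}[Proof of Proposition~\ref{p2}]
Suppose $\rho\ge k_1$, and put $d=\rho-k_1+\epsilon$ for a small $\epsilon>0$. Since $D(k_1)<k_1$, we have $\rho-k_1\le I(\ub_1)-k_1<I(\ul_1)$. So there is $x^0\in(0,\ul_1)$ with
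\[
\int_0^{x^0}(\ul_1-\theta)\,dF=d.
\]
Fix a history $h$ and an optimal plan in $\mathcal X$ for $\mu$, with thresholds $x_j$. Put $x_j'=m-c(x_j)=x_j-I(x_j)$. Then $0\le x_j'\le\ul_j$, and $x_s'>x_{s+1}'$ exactly when $s$ is a step.

Consider the ladder with $J+1$ rungs whose thresholds are $\max\{x_j',x^0\}$ for $j\le J$ and $x^0$ for $j=J+1$. Let $\zeta_s=\ul_s-\epsilon'$ for $s\le J$, and let $\zeta_{J+1}=\E[\theta\mid\theta\le x^0]$. The last rung is free. Any other nonempty rung $s$ lies below $\ul_s$, so its price is positive for small $\epsilon'>0$. The ladder is therefore valid.

\medskip\noindent\textbf{Step 1: Nobody continues after a pass or a refusal.}
We have $\int_{x^0}^1(\theta-\ul_1)\,dF=k_1+d>\rho$. Hence the posterior mean after any pass exceeds $\ul_1+\rho$. By $(*)$, nobody continues after a pass.

If somebody refuses and continues, $(*)$ gives a type $i$ who does so and earns at most $\ul_i+\rho-k_i$. By \eqref{obey}, input $J+1$ would give him at least
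\[
\ul_i+\int_0^{x^0}(\ul_i-\theta)\,dF\ge\ul_i+d-(k_i-k_1)>\ul_i+\rho-k_i,
\]
a contradiction.

\medskip\noindent\textbf{Step 2: The broker's revenue.}
By Step 1, each type either refuses and earns $\ul_j$, or earns \eqref{obey}. Suppose $x_j'>x^0$. Then the bracket in \eqref{obey} is positive for every $s\ge j$, including $s=J+1$, because $\zeta_{J+1}<x^0<\ul_j$. So type $j$ buys all the nonempty rungs $s\ge j$. Rung prices are nonnegative, so he pays at least $p_j$. If $x_j'\le x^0$, he also pays at least $p_j=0$.

Let $\epsilon'\to0$. Making $(0,x^0]$ free forgoes at most $d$ per type, so in the limit
\[
p_j\ge\sum_{j\le s\le J}\int_{x'_{s+1}}^{x'_s}(\ul_s-\theta)\,dF-d,
\]
where $x'_{J+1}=0$. At a step $s$, \eqref{kkt} gives $\Lambda_s\ul_s=\sum_{j\le s}\mu_jx_j'$. Continuation profits are nonnegative, so
\[
V(h)\ge\sum_s\int_{x'_{s+1}}^{x'_s}\sum_{j\le s}\mu_j(x_j'-\theta)\,dF-d=\sum_j\mu_jI(x_j')-d.
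\]
By \eqref{layer} and Lemma~\ref{lem:k}, the loss at $h$ is at most $\sum_j\mu_j\chi(x_j)+d\le D(k_1)+d$. This holds for every $h$, so \eqref{rent} gives $\rho\le D(k_1)+\rho-k_1+\epsilon$. That is false for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p3}]
We use induction on the top type. Fix $\tau$, and suppose the loss is zero at every history whose top type is below $\tau$. By \eqref{rent}, the top rent is zero there too. Let $L<\infty$ be the supremum of the loss over histories with top type $\tau$. We show that $L=0$.

Fix such a history $h$ and an optimal plan $\ell\in\mathcal X$ for $\mu$. Let the broker offer the ladder with the thresholds of $\ell$ and $\zeta_s=\ul_s-\epsilon$. Here $\epsilon>0$ is small, and in particular smaller than every gap $k_{j+1}-k_j$.

\medskip\noindent\textbf{Step 1: The agent's response.}
By Proposition~\ref{p2}, $\ul_i+\rho<m$ for all $i$. By $(*)$, nobody continues after a pass or a refusal. Treat refusal as input $J+1$. Every input that type $j$ uses then maximizes
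\[
W_j(a)=\sum_{s\ge a}\omega_s\big[U_j(s)-\ul_s+\epsilon\big],
\]
because he obeys after the inputs he uses and could obey after any other.

For a step $s$, let $\nu_j^s$ be $\mu_j$ times the probability that type $j$ buys rung $s$. The measure of types who continue after $(\text{fail},s)$ is $\omega_s\nu^s$, and $\nu^s$ is nondecreasing in $s$. We record three facts.

(a) $\mu|_s\le\nu^s\le\mu$. This holds because the bracket in $W_j$ is positive for all $s\ge j$.

(b) If $\nu^s_\tau=0$, then $\nu^s=\mu|_s$. If $\nu_\tau^s>0$, then $k_\tau-k_s\le L+\epsilon$. To see this, let $i$ be the top type of $\nu^s$, and let $a\le s$ be an input he uses. Then $i$ is also the top type of $\nu^{s'}$ for every step $s'\in[a,s]$. So $U_i(s')\le\ul_i+\rho_i$, where $\rho_i=0$ if $i<\tau$ and $\rho_\tau=L$. Each bracket in $W_i(a)-W_i(s+1)\ge0$ is therefore at most $k_s-k_i+\rho_i+\epsilon$. Hence $k_i-k_s\le\rho_i+\epsilon$. If $i<\tau$, this forces $i\le s$, and (a) gives $\nu^s=\mu|_s$.

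(c) If $\nu_\tau^s>0$, then $\nu_j^s=\mu_j$ for all $j<\tau$. To see this, note that \eqref{ic} gives $U_j(s')>U_\tau(s')$ for every step $s'$. If $\tau$ uses $a\le s$, then for any $a'>s$ we have $W_j(a)-W_j(a')>W_\tau(a)-W_\tau(a')\ge0$.

\medskip\noindent\textbf{Step 2: Decomposing the loss.}
The broker collects the price of rung $s$ from a mass $|\nu^s|$. Her loss after each label is at most $L$, and the labels have total probability at most $\bar q$. Hence
\[
V(h)\ge\sum_s\int_{x_{s+1}}^{x_s}\big[|\nu^s|(\ul_s-\theta)+V^*(\nu^s)\big]dF-\bar q(L+\epsilon).
\]
Subtracting this from \eqref{layer}, the loss at $h$ is at most $\bar q(L+\epsilon)+\Omega$, where
\[
\Omega=\sum_s\int_{x_{s+1}}^{x_s}\big[V^*(\mu|_s)-V^*(\nu^s)+(|\nu^s|-\Lambda_s)(\theta-\ul_s)\big]dF.
\]
No step exceeds $\tau$. By (a) and (b), only steps $s<\tau$ with $\nu_\tau^s>0$ contribute to $\Omega$. If there are none, as when $\tau=1$, then $\Omega=0$.

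Otherwise let $\sigma$ be the smallest such step, and let $r$ be the largest step below $\tau$. The contributing rungs cover $(x_\tau,x_\sigma]$, and the types in $(r,\tau]$ share the threshold $x_\tau$. For $\theta\in(x_\tau,x_\sigma]$, let $s(\theta)$ be the rung containing $\theta$. By (c), $\nu^{s(\theta)}$ agrees with $\mu$ on the types $j\le r$. Put
\[
\eta(\theta)=|\nu^{s(\theta)}|-\Lambda_r\in(0,1-\Lambda_r].
\]
The function $\eta$ is nonincreasing. Let $\hat\eta$ be its $F$-average over $(x_\tau,x_\sigma]$.

\medskip\noindent\textbf{Step 3: A lower bound on continuation profits.}
Put $\phi=k_\tau+\Lambda_r(k_\tau-k_r)/\hat\eta$, and define $z$ by $c(z)=\min\{\phi,m\}$. Condition \eqref{kkt} at $\tau$, together with equality at $r$, gives
\[
c(x_\tau)\le k_\tau+\frac{\Lambda_r(k_\tau-k_r)}{1-\Lambda_r}\le\phi .
\]
So $z\le x_\tau$. Let $\hat\ell$ satisfy $x(\hat\ell)=z$. Consider the plan that keeps $\ell_j$ for $j\le r$, assigns $\hat\ell$ to the types in $(r,\tau]$, and assigns zero to the rest. By \eqref{pi} and Lemma~\ref{lem:opt}(ii),
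\[
V^*(\nu^{s(\theta)})\ge V^*(\mu|_r)+\eta(\theta)\big[g(\hat\ell)-k_\tau\hat\ell\big]-\Lambda_r(k_\tau-k_r)\hat\ell .
\]
The $F$-average of the right side over $(x_\tau,x_\sigma]$ is
\[
V^*(\mu|_r)+\hat\eta\big[g(\hat\ell)-\phi\hat\ell\big]=V^*(\mu|_r)+\hat\eta I(z).
\]
The equality uses Lemma~\ref{lem:g} if $\phi<m$, and $\hat\ell=z=0$ otherwise.

\medskip\noindent\textbf{Step 4: Bounding $\Omega$.}
On rung $s$ we have $k_s\le c(x_s)\le c(\theta)$, and so $\theta-\ul_s\le I(\theta)$. Also $V^*(\mu|_r)-V^*(\mu|_s)=\sum_{s<j\le r}\mu_jI(x_j)$ by Lemma~\ref{lem:opt}(ii) and (iii). Since $\eta$ is nonincreasing and $I$ is increasing, Chebyshev's integral inequality gives $\int\eta I\,dF\le\hat\eta\int I\,dF$ over $(x_\tau,x_\sigma]$. Combining these facts with Step 3 and $z\le x_\tau$,
\begin{equation}\label{om}
\Omega\le\sum_{\sigma<j\le r}\mu_j\int_{x_j}^{x_\sigma}\big[I(\theta)-I(x_j)\big]dF+\hat\eta\int_z^{x_\sigma}\big[I(\theta)-I(z)\big]dF .
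\end{equation}

Let $\kappa=(1-\sqrt{1-\bar q})^2$. For $q\in[0,\bar q]$, the inequality of arithmetic and geometric means gives
\[
\frac{q(\bar q-q)}{1-q}=1+(1-\bar q)-(1-q)-\frac{1-\bar q}{1-q}\le\kappa .
\]
Hence, for any $x\le x_\sigma$,
\[
\int_x^{x_\sigma}\big[I(\theta)-I(x)\big]dF=\int_x^{x_\sigma}F(v)\big[F(x_\sigma)-F(v)\big]dv\le\kappa\big[c(x)-c(x_\sigma)\big]\le\kappa\big[c(x)-k_\sigma\big].
\]
Apply this to each term of \eqref{om}. Equality in \eqref{kkt} at $\sigma$ and $r$ gives $\sum_{\sigma<j\le r}\mu_j[c(x_j)-k_\sigma]=\Lambda_r(k_r-k_\sigma)$. Since $c(z)\le\phi$,
\[
\Omega\le\kappa\big[\Lambda_r(k_r-k_\sigma)+\hat\eta(\phi-k_\sigma)\big]=\kappa(\Lambda_r+\hat\eta)(k_\tau-k_\sigma)\le\kappa(L+\epsilon),
\]
where the last inequality uses (b).

The loss at $h$ is thus at most $(\bar q+\kappa)(L+\epsilon)$. Letting $\epsilon\to0$ and taking the supremum over $h$ gives $L\le(2-2\sqrt{1-\bar q})L$. Since $\bar q<3/4$, we conclude that $L=0$.
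\end{proof}

\begin{proof}[Proof of Proposition~\ref{p4}]
We first implement any such outcome with a stationary menu. By \eqref{ic}, $P_j\ge0$ and Lemma~\ref{lem:g}, we have $m\le Q_j\le m+g(\ell_j)$. Mix the threshold test at $x(\ell_j)$ with an uninformative test that has the same pass probability $1/(1+\ell_j)$. A suitable mixture has mean quality $Q_j$ conditional on passing. Call it test $j$, and price it at $P_j/(1+\ell_j)$, with no rebate.

Suppose type $j$'s continuation payoff is $U_j$. Buying test $i$ and obeying gives him
\[
U_j+\frac{Q_i-k_j(1+\ell_i)-P_i-U_j}{1+\ell_i}\le U_j,
\]
with equality for $i=j$. Stopping regardless of the result gives at most $\ul_j\le U_j$, and continuing regardless gives less than $U_j$. These bounds also cover refusal. Stopping only after a failure is weakly worse than one of the rules already considered. So buying test $j$ and obeying is optimal, and repeating this generates the outcome.

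Now use three phases, for the target, free and autarky outcomes, starting with the target. In each phase all brokers offer the corresponding menu. The agent selects each broker with probability equal to her intended share of the profit, independently of his type. If no broker deviates, the phase is unchanged. If some broker deviates, play moves to the autarky phase if the agent selects a deviator, and to the free phase otherwise. The agent best responds to these continuations. Beliefs follow Bayes' rule where possible and play no role.

If type $j$ selects a deviator, he earns at most
\begin{equation}\label{acc}
-k_j+\E\max\{\theta,\ul_j\}=\ul_j+I(\ul_j),
\end{equation}
less his expected net payment. By refusing and continuing he earns $\ub_j-k_j=\ul_j+I(\ub_j)-k_j$. This is at least \eqref{acc}, because $D(k_j)\ge k_j$. So a deviator's expected net receipts from each type are nonpositive, and her continuation payoff is zero. All continuation values are nonnegative, so the iteration in Step 3 of the proof of Proposition~\ref{p1} rules out longer deviations.
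\end{proof}

\begin{proof}[Proof of Proposition~\ref{p5}]
Let all brokers offer the menu for the free outcome at every history. A deviator's mechanism gives type $j$ at most $-k_j+\E\max\{\theta,\ub_j\}=\ub_j$, less his expected net payment. A rival's menu gives him $\ub_j$. So no deviation earns a positive amount, and we have an equilibrium.

For the autarky outcome, define $x^0$ by $\E[\theta\mid\theta\le x^0]=\ul_1$. Let all brokers offer the pass-fail test with threshold $x^0$ for free. With continuation payoff $\ul_j\le\ul_1$, it is optimal for type $j$ to stop regardless of the result, and he does so. After a broker's deviation, play stays in this phase if the agent selects a deviator. Otherwise it moves to the equilibrium of the previous paragraph.

After a unilateral deviation, taking a rival's test and obeying gives type $j$ the payoff $\ul_j+F(x^0)(\ub_j-\ul_1)$. By \eqref{acc}, the deviation earns nothing if
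\begin{equation}\label{nt}
F(x^0)(\ub_j-\ul_1)\ge I(\ul_j)\qquad\text{for all }j.
\end{equation}
Longer deviations are ruled out as before. By continuity, it suffices to show that \eqref{nt} holds strictly when $k_1=k_j=k^*$. Write $\ub$ and $\ul$ for the payoffs at $k^*$. We have $\int_0^{\ub}(\ul-\theta)\,dF=I(\ub)(1-F(\ub))>0$, so $x^0>\ub$. Therefore
\[
k^*=\int_{x^0}^1(\theta-\ul)\,dF>(1-F(x^0))(\ub-\ul),
\]
and so $F(x^0)(\ub-\ul)>I(\ub)-k^*=I(\ul)$.
\end{proof}

\section{Proofs from Section~\ref{sec:tools}}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
The function $x+(1+\ell)c(x)$ has derivative $1-(1+\ell)(1-F(x))$ in $x$. It is therefore uniquely minimized at $x(\ell)$, where it equals $m+g(\ell)$. The envelope theorem gives $g'(\ell)=c(x(\ell))$, which is continuous and strictly decreasing in $\ell$. At $x=x(\ell)$ we also have $g(\ell)-\ell c(x)=x+c(x)-m=I(x)$.

If search ends in period $T$, then $\theta_T-x\le\sum_{t\le T}\max\{\theta_t-x,0\}$. Equality holds if and only if $\theta_T\ge x$ and $\theta_t\le x$ for all $t<T$. The event $\{T\ge t\}$ is independent of $\theta_t$, so taking expectations gives $\E\theta_T\le x+(1+\ell)c(x)$. Now set $x=x(\ell)$.
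\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:k}]
We have $\chi'(x)=F(x)-F(x-I(x))(1-F(x))\ge0$. Since $\ul_k=\ub_k-I(\ub_k)$, we have $D(k)=\chi(\ub_k)$. Thus $D(k)-k$ is continuous and strictly decreasing. It tends to $I(1)-I(m)>0$ as $k\to0$, and to $-m$ as $k\to m$. This proves the claims about $k^*$.

If $k>k^*$, then
\[
\ub_k=m-k+I(\ub_k)<m+I(\ul_k)<m+I(m)=\E\max\{\theta,m\}.
\]
Let $H=-\ln(1-F)$ be convex. The variable $H(\theta)$ has the standard exponential distribution. Jensen's inequality gives $H(m)\le1$, and then
\[
H(\ub_k)\le\E H(\max\{\theta,m\})\le\E\max\{H(\theta),1\}=1+e^{-1}<\ln4 .
\]
Hence $F(\ub_k)<3/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Condition \eqref{ic} says that $U_j-\ul_j\ge U_i-\ul_i+(k_i-k_j)\ell_i$. Adding this to the same inequality with $i$ and $j$ exchanged shows that $\ell$ is nonincreasing. Chaining it over adjacent types gives $U_j-\ul_j\ge U_\tau-\ul_\tau+R_j(\ell|_\tau)$ for $j\le\tau$. By Lemma~\ref{lem:g},
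\[
P_j=Q_j-m-k_j\ell_j-(U_j-\ul_j)\le g(\ell_j)-k_j\ell_j-R_j(\ell|_\tau)-(U_\tau-\ul_\tau).
\]
Multiply by $\lambda_j$ and sum over $j\le\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
The function $g(\ell_j)-k_j\ell_j$ is maximized where $x_j=\ub_j$. Rents are nondecreasing in each $\ell_i$ and do not depend on $\ell_1$. So replacing $x_1$ by $\ub_1$, and every other $x_j$ by $\min\{x_j,\ub_j\}$, gives a plan in $\mathcal X$ and does not lower $\Pi$. Compactness of $\mathcal X$ gives existence.

(i) The function $\Pi$ is concave in the variables $\ell_s-\ell_{s+1}\ge0$. By \eqref{pi}, its derivative in the $s$th variable is $\sum_{j\le s}\lambda_jc(x_j)-\Lambda_sk_s$. So \eqref{kkt} is necessary and sufficient.

(ii) For the pair $(\lambda|_s,\ell|_s)$, the conditions \eqref{kkt} at indices $i\le s$ are unchanged. At $i>s$ there is no step, and the condition reads $\Lambda_sk_s\le\Lambda_sk_i$. If $s$ exceeds the top type $\tau$ of $\lambda$, the left side of \eqref{kkt} is at most $|\lambda|k_\tau<|\lambda|k_s$. So $s$ is not a step.

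(iii) By \eqref{kkt}, $\sum_s\Lambda_sk_s(\ell_s-\ell_{s+1})=\sum_j\lambda_jc(x_j)\ell_j$. Lemma~\ref{lem:g} then gives the first equality in \eqref{layer}. At a step $s$, this equality, part (ii) and \eqref{kkt} give
\[
\Lambda_s(\ul_s-\theta)+V^*(\lambda|_s)=\sum_{j\le s}\lambda_j\big[m-c(x_j)+I(x_j)-\theta\big]=\sum_{j\le s}\lambda_j(x_j-\theta).
\]
Integrating over the rungs yields $\sum_j\lambda_jI(x_j)$.

(iv) Let $i$ be the largest index with $x_i=\ub_i$. Put $\lambda_j=0$ for $j<i$ and $\lambda_i=1$. For $j>i$, put $\lambda_j=\Lambda_{j-1}(k_j-k_{j-1})/(c(x_j)-k_j)$, which is positive. Then \eqref{kkt} holds with equality for all $s$. Normalize $\lambda$.

(v) Uniqueness follows from strict concavity, and the unique plan lies in $\mathcal X$. If $x_j=\ub_j$ for some $j\ge2$, then $j$ is a step. Subtracting \eqref{kkt} at $j-1$ from the equality at $j$ gives $\lambda_jc(x_j)\ge\Lambda_jk_j-\Lambda_{j-1}k_{j-1}>\lambda_jk_j$, a contradiction.
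\end{proof}

\begin{thebibliography}{99}

\bibitem[Bergemann et~al.(2018)]{bbs}
Bergemann, D., A. Bonatti, and A. Smolin (2018). The design and price of information. \emph{American Economic Review} 108, 1--48.

\bibitem[Bester and Strausz(2007)]{bs}
Bester, H., and R. Strausz (2007). Contracting with imperfect commitment and noisy communication. \emph{Journal of Economic Theory} 136, 236--259.

\bibitem[Board and Pycia(2014)]{bp}
Board, S., and M. Pycia (2014). Outside options and the failure of the Coase conjecture. \emph{American Economic Review} 104, 656--671.

\bibitem[Diamond(1971)]{dia}
Diamond, P.~A. (1971). A model of price adjustment. \emph{Journal of Economic Theory} 3, 156--168.

\bibitem[Doval and Skreta(2022)]{ds}
Doval, L., and V. Skreta (2022). Mechanism design with limited commitment. \emph{Econometrica} 90, 1463--1500.

\bibitem[Freixas et~al.(1985)]{fgt}
Freixas, X., R. Guesnerie, and J. Tirole (1985). Planning under incomplete information and the ratchet effect. \emph{Review of Economic Studies} 52, 173--191.

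\bibitem[Gerardi and Maestri(2020)]{gm}
Gerardi, D., and L. Maestri (2020). Dynamic contracting with limited commitment and the ratchet effect. \emph{Theoretical Economics} 15, 583--623.

\bibitem[Laffont and Tirole(1988)]{lt}
Laffont, J.-J., and J. Tirole (1988). The dynamics of incentive contracts. \emph{Econometrica} 56, 1153--1175.

\bibitem[McCall(1970)]{mcc}
McCall, J.~J. (1970). Economics of information and job search. \emph{Quarterly Journal of Economics} 84, 113--126.

\bibitem[Mekonnen et~al.(2025)]{mmp}
Mekonnen, T., Z. Murra-Anton, and B. Pakzad-Hurson (2025). Persuaded search. \emph{Journal of Political Economy} 133, 3167--3207.

\bibitem[Mekonnen and Pakzad-Hurson(2024)]{mph}
Mekonnen, T., and B. Pakzad-Hurson (2024). Competition, persuasion, and search. arXiv:2411.11183.

\bibitem[Mussa and Rosen(1978)]{mr}
Mussa, M., and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18, 301--317.

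\bibitem[Myerson(1981)]{mye}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Shaked and Sutton(1984)]{ss}
Shaked, A., and J. Sutton (1984). Involuntary unemployment as a perfect equilibrium in a bargaining model. \emph{Econometrica} 52, 1351--1364.

\bibitem[Tirole(2016)]{tir}
Tirole, J. (2016). From bottom of the barrel to cream of the crop: Sequential screening with positive selection. \emph{Econometrica} 84, 1291--1343.

\bibitem[Whitmeyer(2026)]{whi}
Whitmeyer, M. (2026). More goods means more commitment. arXiv:2610.18581.

\end{thebibliography}
\end{document}
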